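\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Well-posedness for the KPBI equation]{An elementary proof of well-posedness for the Kadomtsev--Petviashvili--Burgers I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Darwich's theorem that the KPBI equation is globally well-posed in $H^{s,0}(\R^2)$ for $s>-\frac12$. The bilinear estimate is obtained from explicit changes of variables and the Cauchy--Schwarz inequality. It needs no Strichartz estimate, no dyadic decomposition and no imported trilinear estimate.
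\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem for the Kadomtsev--Petviashvili--Burgers~I (KPBI) equation
\begin{equation}\label{KPB}
\left\{\begin{array}{l}
(\partial_tu+u_{xxx}-u_{xx}+uu_x)_x-u_{yy}=0,\\
u(0,x,y)=\phi(x,y),
\end{array}\right.
\end{equation}
with $u$ real-valued, $t\ge0$ and $(x,y)\in\R^2$. It is the KPI equation with a viscosity acting along the direction of propagation. The opposite sign in front of $u_{yy}$ gives the KPBII equation.

Molinet and Ribaud \cite{MR1} solved \eqref{KPB} globally in $H^{s_1,s_2}$ for $s_1>0$, $s_2\ge0$. Kojok treated small data in $L^2$ \cite{K2}, and reached $s_1>-\frac12$ for KPBII \cite{K1}. Darwich \cite{D} then proved that \eqref{KPB} is well-posed in $H^{s,0}$ for $s>-\frac12$, and that the flow is not $C^2$ for $s<-\frac12$.

Darwich's proof is the only one we know. Its main input is the dyadic trilinear estimate of Ionescu, Kenig and Tataru \cite[Section 5]{IKT}, whose resonant part also appears in \cite[Lemma 6.1]{CIKS}; see \cite{SS} for an approach to such estimates through the nonlinear Loomis--Whitney inequality. In \cite{D} this input is interpolated with Strichartz estimates, summed over six dyadic parameters, and combined with Besov-type estimates for a truncated Duhamel operator.

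Two observations let us dispense with these tools. The first is that the characteristic surface of KPI consists of the differences $\gamma(p)-\gamma(q)$ of points of a cubic curve. In these coordinates the resonance function factorizes and the Jacobians are Vandermonde determinants. A single computation then covers the resonant and the non-resonant interactions, except for one region which is handled in polar coordinates. The second is that the bilinear estimate holds with modulation exponent $b<\frac12$ on all three functions. Sharp time cut-offs are then allowed, and the Duhamel operator becomes a Fourier multiplier whose mapping property is immediate.

Several ideas are borrowed. The parametrization is classical in the theory of integrable systems; see Zakharov and Schulman \cite{ZS}. Freezing a variable adapted to the resonant set and applying Cauchy--Schwarz twice is the idea of \cite{CIKS,IKT}, where it is carried out on dyadic pieces near that set. Lemma \ref{low} follows the method of Kenig, Ponce and Vega \cite{KPV}. The dissipative Bourgain spaces, the two-level norm in Section \ref{sec:exist} and the passage to $L^2$ in Section \ref{sec:global} come from \cite{MR1,MR2} and are also used in \cite{D}. No estimate is quoted from any of these papers.

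Section \ref{sec:not} fixes the notation and states the results. Sections \ref{sec:lin} and \ref{sec:bil} contain the linear and the bilinear estimates, and Section \ref{sec:proof} deduces well-posedness. The independent Section \ref{sec:ill} checks that the exponent $-\frac12$ cannot be lowered.

\section{Notations and main results}\label{sec:not}

We write $\br x=(1+x^2)^{1/2}$ and $\zeta=(\xi,\eta)$. The Fourier transforms of $u$ in space and in space-time are $\hat u(t,\zeta)$ and $\tilde u(\tau,\zeta)$. A norm without subscript is an $L^2$ norm, and $\|\phi\|_{H^{s,0}}=\|\br\xi^s\hat\phi\|$. Implicit constants depend only on the exponents. Put
\[
P(\zeta)=\xi^3+\frac{\eta^2}{\xi},\qquad \sigma=\tau-P(\zeta),\qquad w=|\sigma|+\br\xi^2\sim\br{i\sigma+\xi^2}.
\]
The spaces $X^{b,s}$ and $Y^s$ are defined by the norms
\[
\|u\|_{X^{b,s}}=\|w^b\br\xi^s\tilde u\|,\qquad
\|u\|_{Y^s}^2=\sum_N\Big(\sum_L\|\one_{D_{N,L}}w^{1/2}\br\xi^s\tilde u\|\Big)^2,
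\]
where $N\in2^{\mathbb Z}$, $L\in\{1,2,4,\dots\}$ and $D_{N,L}=\{N\le|\xi|<2N,\ L\le\br\sigma<2L\}$. Up to equivalence of norms, $Y^s$ is the space $X^{1/2,s,0,1}$ of \cite{D}. A subscript $T$ denotes the space of restrictions to $[0,T]$, with the quotient norm.

By Cauchy--Schwarz, $\|\br\xi^s\tilde u\|_{L^2_\zeta L^1_\tau}\lesssim\|u\|_{Y^s}$, and
\begin{equation}\label{emb}
X^{c,s}\hookrightarrow Y^s\hookrightarrow X^{1/2,s}\cap C_b(\R;H^{s,0})\qquad(c>\tfrac12).
\end{equation}
For $u\in Y^s$ we use the representative $\hat u(t,\zeta)$ given by Fourier inversion in $\tau$, which is continuous in $t$ for almost every $\zeta$. Note also that $X^{b,s}\subset L^2(\R^3)$ if $b\ge0$ and $2b+s\ge0$.

A \emph{solution} of \eqref{KPB} on $[0,T]$ is a real function $u\in L^2([0,T]\times\R^2)$ that satisfies Duhamel's formula. That is, for almost every $\zeta$,
\begin{equation}\label{ode}
\partial_t\hat u=(iP-\xi^2)\hat u-\tfrac{i\xi}{2}\widehat{u^2},\qquad \hat u(0,\zeta)=\hat\phi(\zeta),
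\end{equation}
in integrated form. This makes sense because $\widehat{u^2}(\cdot,\zeta)\in L^1(0,T)$. Define
\[
\widehat{S\phi}(t,\zeta)=e^{itP-|t|\br\xi^2}\hat\phi(\zeta),\qquad
\widetilde{Rf}=\frac{\tilde f}{i\sigma+\br\xi^2},\qquad
\cN(z)=z-\tfrac12\partial_x(z^2).
\]
These operators preserve real functions. For each $\zeta$, the operator $R$ is convolution in time with $\one_{t>0}\,e^{t(iP-\br\xi^2)}$. Adding $\hat u$ to both sides of \eqref{ode}, we see that $u$ is a solution on $[0,T]$ if and only if
\begin{equation}\label{duh}
u=S\phi+R\,\cN(\one_{[0,T]}u)\quad\text{on }[0,T].
\end{equation}

\begin{theorem}\label{main}
Let $s>-\frac12$, $-\frac12<\beta\le\min(0,s)$ and $\phi\in H^{s,0}$. There are a time $T=T(\|\phi\|_{H^{\beta,0}})>0$ and a solution $u\in Y^s_T$ of \eqref{KPB}, which is unique in the larger space $X_T^{1/2,\beta}$. It extends to a global solution $u\in C(\R_+;H^{s,0})$. For every $T>0$, this solution belongs to $Y^s_T$, and the map $\phi\mapsto u$ is real-analytic, hence $C^\infty$, from $H^{s,0}$ to $Y^s_T$.
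\end{theorem}

\begin{theorem}\label{ill}
Let $s<-\frac12$ and $T>0$. No map from a neighbourhood of $0$ in $H^{s,0}$ to $C([0,T];H^{s,0})$ is $C^2$ at the origin and agrees on $L^2$ data with the solution map of Theorem \ref{main}.
\end{theorem}

These statements contain the two theorems of \cite{D}. Until the end of Section \ref{sec:proof} we fix $\beta\in(-\frac12,0]$, let $s\ge\beta$, and set
\begin{equation}\label{par}
\eps=\frac{1+2\beta}{300},\qquad b=\frac12-\eps .
\end{equation}
The local theory has two steps.

\textbf{Step 1.} The maps $S:H^{s,0}\to Y^s$ and $R:X^{-b,s}\to Y^s$ are bounded, and $\one_{[0,T]}:Y^s\to X^{b,s}$ has small norm for small $T$.

\textbf{Step 2.} The map $(u,v)\mapsto\partial_x(uv)$ is bounded from $X^{b,s}\times X^{b,s}$ to $X^{-b,s}$.

\section{Linear estimates}\label{sec:lin}

\subsection{Estimate for the free term}

\begin{proposition}\label{free}
We have $\|S\phi\|_{Y^s}\lesssim\|\phi\|_{H^{s,0}}$.
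\end{proposition}

\begin{proof}
Since $\widetilde{S\phi}=2\br\xi^2(\sigma^2+\br\xi^4)^{-1}\hat\phi$, the term of index $(N,L)$ in the norm is
\[
\lesssim\frac{L^{1/2}\br N^2}{(L+\br N^2)^{3/2}}\,\|\one_{N\le|\xi|<2N}\br\xi^s\hat\phi\|.
\]
The sum of these coefficients over $L$ is bounded uniformly in $N$.
\end{proof}

\subsection{Estimates for the forcing term}

Since $|i\sigma+\br\xi^2|\sim w$ and $1-b>\frac12$, \eqref{emb} gives at once
\begin{equation}\label{force}
\|Rf\|_{Y^s}\lesssim\|Rf\|_{X^{1-b,s}}\sim\|f\|_{X^{-b,s}}.
\end{equation}
We also need the following standard fact about time cut-offs.

\begin{lemma}\label{cut}
If $I$ is a time interval with $|I|\le1$, then
\[
\|\one_Iu\|_{X^{b,s}}\lesssim|I|^{\mu}\|u\|_{X^{1/2,s}},\qquad \mu=\eps/2 .
\]
\end{lemma}

\begin{proof}
Fix $\zeta$ and put $v(t)=e^{-itP}\hat u(t,\zeta)$, $z=\one_Iv$, $A=\|v\|_{H^{1/2}}+\br\xi\|v\|$ and $c=b+\mu<\frac12$. The Sobolev and H\"older inequalities give $\|v\|_{L^2(E)}\lesssim|E|^cA$ for every measurable $E\subset\R$, and Plancherel's theorem gives $\|v(\cdot+h)-v\|\lesssim|h|^cA$. Hence $\|z\|\lesssim|I|^cA$ and $\|z(\cdot+h)-z\|\lesssim\min(|h|,|I|)^cA$. It follows that
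\begin{gather*}
\|z\|_{\dot H^b}^2\sim\int\frac{\|z(\cdot+h)-z\|^2}{|h|^{1+2b}}\,dh\lesssim|I|^{2\mu}A^2,\\
\br\xi^{2b}\|z\|\le(\br\xi\|v\|)^{2b}\|z\|^{2\eps}\lesssim|I|^{\mu}A .
\end{gather*}
Square the second bound, add it to the first, and integrate against $\br\xi^{2s}d\zeta$.
\end{proof}

\section{Bilinear estimates}\label{sec:bil}

For $\zeta=\zeta_1+\zeta_2$, the resonance function is
\begin{equation}\label{res}
\Omega=P(\zeta)-P(\zeta_1)-P(\zeta_2)=3\xi\xi_1\xi_2-\frac{(\xi_1\eta-\xi\eta_1)^2}{\xi\xi_1\xi_2}.
\end{equation}
We write $\int_*$ for the integral over $\sum_{j=1}^3(\tau_j,\zeta_j)=0$. On this set $\zeta=-\zeta_3$ and $\sigma_1+\sigma_2+\sigma_3=\Omega$. The functions $F_j=F_j(\tau_j,\zeta_j)$ are nonnegative elements of $L^2(\R^3)$.

The first lemma will be used when one frequency is very low.

\begin{lemma}\label{low}
We have
\[
\int_*\one_{|\xi_2|\le|\xi_3|}\frac{F_1F_2F_3}{\br{\xi_1}\br{\sigma_1}^{2/5}\br{\sigma_2}^{2/5}}\lesssim\|F_1\|\|F_2\|\|F_3\|.
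\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz it suffices to bound, uniformly in $(\tau_3,\zeta_3)$,
\[
\int_{|\xi_2|\le|\xi_3|}\frac{d\tau_1\,d\zeta_1}{\br{\xi_1}^2\br{\sigma_1}^{4/5}\br{\sigma_2}^{4/5}}
\lesssim\int_{|\xi_2|\le|\xi_3|}\frac{d\eta_1\,d\xi_1}{\br{\xi_1}^2\br{\Omega-\sigma_3}^{3/5}} .
\]
By \eqref{res}, $\Omega$ is quadratic in $\eta_1$, with leading coefficient of modulus $|\xi_3/(\xi_1\xi_2)|\ge1/|\xi_1|$. Since $\sup_{c\in\R}\int\br{x^2+c}^{-3/5}dx<\infty$, the right side is $\lesssim\int|\xi_1|^{1/2}\br{\xi_1}^{-2}d\xi_1<\infty$.
\end{proof}

The second lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $0\le\alpha<\theta\le\frac12$, and put
\[
K=|\xi|^\alpha\Big(1+\frac{|\Omega|}{|\xi_1\xi_2|}\Big)^{-\theta},\qquad
\Gamma=\big(P(\zeta_1)+P(\zeta_2),\,\zeta_1+\zeta_2\big).
\]
For nonnegative $f_1,f_2\in L^2(\R^2)$ and $g\in L^2(\R^3)$,
\begin{equation}\label{key1}
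\int_{|\xi|\ge1}K\,f_1(\zeta_1)f_2(\zeta_2)\,g(\Gamma)\,d\zeta_1d\zeta_2\lesssim\|f_1\|\|f_2\|\|g\|.
\end{equation}
Consequently,
\begin{equation}\label{key2}
\int_*\one_{|\xi_3|\ge1}\frac{K\,F_1F_2F_3}{(\br{\sigma_1}\br{\sigma_2})^{1/2+\eps}}\lesssim\|F_1\|\|F_2\|\|F_3\|.
\end{equation}
\end{lemma}

\begin{proof}
Introduce the coordinates
\[
\xi_j=p_j-q_j,\qquad\eta_j=\sqrt3\,(p_j^2-q_j^2),\qquad d\zeta_j=2\sqrt3\,|\xi_j|\,dp_jdq_j,
\]
and set $h_j(p_j,q_j)=|\xi_j|^{1/2}f_j(\zeta_j)$, so that $\|h_j\|\sim\|f_j\|$. Then $P(\zeta_j)=4(p_j^3-q_j^3)$, and therefore
\[
\Gamma=\gamma(p_1)-\gamma(q_1)+\gamma(p_2)-\gamma(q_2),\qquad\gamma(p)=(4p^3,\,p,\,\sqrt3\,p^2).
\]
Up to a constant, the left side of \eqref{key1} is
\[
\int_{|\xi|\ge1}K\,|\xi_1\xi_2|^{1/2}\,h_1h_2\,g(\Gamma)\,dp_1dq_1dp_2dq_2 .
\]
Put $\delta=p_2-q_1$ and $\delta'=p_1-q_2$. Then $\xi=\delta+\delta'$ and $\xi_1\eta-\xi\eta_1=\sqrt3\,\xi_1\xi_2(\delta-\delta')$, so \eqref{res} becomes
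\[
\Omega=\frac{12\,\xi_1\xi_2\,\delta\delta'}{\xi}.
\]
Exchanging the indices $1$ and $2$ exchanges $\delta$ and $\delta'$, so we may restrict to $|\delta|\le|\delta'|$. There $|\delta'|\ge|\xi|/2\ge\frac12$. Hence $|\Omega|\ge6|\xi_1\xi_2\delta|$ and $|\xi|+\br\delta\lesssim|\delta'|$, which give
\begin{equation}\label{K}
K\le|\xi|^\alpha\br\delta^{-\theta}\lesssim|\delta'|^{1/2}k(\delta),\qquad k(\delta)=\br\delta^{\alpha-\theta-1/2}\in L^2(\R).
\end{equation}
We cover this region by three sets.

\smallskip
\textbf{Case 1:} $|p_1-p_2|\ge|\xi_1|/2$. Fix $q_1$. The Jacobian of $(p_1,p_2,q_2)\mapsto\Gamma$ is a Vandermonde determinant, of modulus
\[
24\sqrt3\,|(p_1-p_2)(p_1-q_2)(p_2-q_2)|\gtrsim|\xi_1\xi_2\delta'|.
\]
This map is at most two-to-one where $\xi_2\delta'\ne0$. Indeed, $\Gamma$ determines $e_n=p_1^n+p_2^n-q_2^n$ for $n=1,2,3$, and the identities
\[
e_1^2-e_2=2\xi_2\delta',\qquad e_1^3-e_3=3(p_1+p_2)\xi_2\delta'
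\]
then determine $p_1+p_2$, hence $q_2$ and the set $\{p_1,p_2\}$. Thus, on the present set,
\[
\int|\xi_1\xi_2\delta'|\,g(\Gamma)^2\,dp_1dp_2dq_2\lesssim\|g\|^2 .
\]
By \eqref{K} and Cauchy--Schwarz in $(p_1,p_2,q_2)$, the contribution of this case is
\[
\lesssim\|g\|\int\|h_1(\cdot,q_1)\|\Big(\int k(p_2-q_1)^2h_2(p_2,q_2)^2\,dp_2dq_2\Big)^{1/2}dq_1 .
\]
By Cauchy--Schwarz in $q_1$, this is at most $\|g\|\|h_1\|\|k\|\|h_2\|$.

\smallskip
\textbf{Case 2:} $|q_1-q_2|\ge|\xi_2|/2$. The substitution $(p_1,q_1,p_2,q_2)\mapsto(q_2,p_2,q_1,p_1)$ exchanges $|\xi_1|$ and $|\xi_2|$, and changes the signs of $\delta$, $\delta'$ and $\Gamma$. It reduces this case to Case 1.

\smallskip
\textbf{Case 3:} both inequalities fail. Since $p_1-p_2=\xi_1-\delta$ and $q_1-q_2=\xi_2-\delta$, both $\xi_j$ have the sign of $\delta$, and $|\xi_j|<2|\delta|$. So $\xi_1\xi_2>0$, and $K\lesssim1$ by the first inequality in \eqref{K}. By Cauchy--Schwarz it suffices to prove that, for fixed $\zeta$,
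\begin{equation}\label{polar}
\int_{\xi_1\xi_2>0}g(\Gamma)^2\,d\zeta_1\lesssim\int g(\tau,\zeta)^2\,d\tau .
\end{equation}
Change variables from $\zeta_1$ to
\[
v=\Big(\sqrt3\,\big(\xi_1-\tfrac\xi2\big),\ \frac{\xi\eta_1-\xi_1\eta}{\xi\sqrt{\xi_1\xi_2}}\Big),\qquad
d\zeta_1=\sqrt{\xi_1\xi_2/3}\;dv\le|\xi|\,dv .
\]
By \eqref{res}, $\Gamma=\big(P(\zeta)-\frac34\xi^3+\xi|v|^2,\,\zeta\big)$. Polar coordinates in $v$ give \eqref{polar}, and \eqref{key1} is proved.

\smallskip
To obtain \eqref{key2}, fix $\sigma_1,\sigma_2$ and apply \eqref{key1} with
\[
f_j(\zeta_j)=F_j(\sigma_j+P(\zeta_j),\zeta_j),\qquad g(\tau,\zeta)=F_3(-\tau-\sigma_1-\sigma_2,-\zeta).
\]
Then use Cauchy--Schwarz in $\sigma_1$ and $\sigma_2$.
\end{proof}

The bilinear estimate now follows by comparing weights pointwise.

\begin{proposition}\label{bil}
Let $M=\max_j\br{\xi_j}$ and $m=\min_j\br{\xi_j}$. Then
\begin{equation}\label{tri}
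\int_*\frac{Mm^{-\beta}}{(w_1w_2w_3)^b}\,F_1F_2F_3\lesssim\|F_1\|\|F_2\|\|F_3\|,
\end{equation}
and for every $s\ge\beta$,
\begin{equation}\label{bil1}
\|\partial_x(uv)\|_{X^{-b,s}}\lesssim\|u\|_{X^{b,\beta}}\|v\|_{X^{b,s}}+\|u\|_{X^{b,s}}\|v\|_{X^{b,\beta}}.
\end{equation}
\end{proposition}

\begin{proof}
The weight in \eqref{tri} is symmetric in the three indices. Since $\xi_1+\xi_2+\xi_3=0$, the two largest $\br{\xi_j}$ are comparable to $M$.

\smallskip
\textbf{Case 1:} $m\le2M^{1/10}$. By symmetry we may assume $|\xi_1|\le|\xi_2|\le|\xi_3|$. Then $w_2,w_3\gtrsim M^2$, so
\[
\frac{(w_1w_2w_3)^b}{\br{\sigma_1}^{2/5}\br{\sigma_2}^{2/5}}\ge w_2^{b-2/5}w_3^b\gtrsim M^{6/5-4\eps}\ge M^{23/20}\gtrsim Mm^{3/2}\ge Mm^{-\beta}\br{\xi_1}.
\]
Lemma \ref{low} applies.

\smallskip
\textbf{Case 2:} $m>2M^{1/10}$. Now all $|\xi_j|\ge1$, and $|\xi_1\xi_2\xi_3|\sim mM^2$. By symmetry we may assume $w_3\ge w_1,w_2$. Take $\theta=\frac12-5\eps$ and $\alpha=\frac12-6\eps$. Then
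\[
(w_1w_2w_3)^b\ge(\br{\sigma_1}\br{\sigma_2})^{1/2+\eps}\,w_3^\theta,\qquad w_3\gtrsim|\xi_1\xi_2|+|\Omega| .
\]
Since $\frac12+\beta=150\eps$, we get
\[
Kw_3^\theta\gtrsim|\xi_1\xi_2\xi_3|^\alpha\sim(mM^2)^\alpha=Mm^{-\beta}\,(m^{12}/M)^{12\eps}\ge Mm^{-\beta}.
\]
Hence \eqref{key2} applies, and \eqref{tri} is proved.

\smallskip
Finally, $\br{\xi_3}^{s-\beta}\lesssim\br{\xi_1}^{s-\beta}+\br{\xi_2}^{s-\beta}$, and
\[
\frac{|\xi_3|\br{\xi_3}^\beta}{\br{\xi_1}^\beta\br{\xi_2}^\beta}\le\br{\xi_3}^{1+2\beta}\prod_{j=1}^3\br{\xi_j}^{-\beta}\lesssim M^{1+2\beta}(mM^2)^{-\beta}=Mm^{-\beta}.
\]
So \eqref{bil1} follows from \eqref{tri} by duality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

By Proposition \ref{free}, \eqref{force} and \eqref{bil1},
\begin{equation}\label{poly}
(\phi,z)\mapsto S\phi+R\,\cN(z)\ \text{ is a continuous polynomial map }H^{s,0}\times X^{b,s}\to Y^s .
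\end{equation}
In view of \eqref{duh}, a solution therefore lies in $Y^s_T$ as soon as $\one_{[0,T]}u\in X^{b,s}$. By Lemma \ref{cut}, this holds for every solution in $X^{1/2,s}_T$, and for every finite concatenation of such solutions.

\subsection{Existence result}\label{sec:exist}

Let $\|\phi\|_{H^{\beta,0}}<r$, and choose $\nu>0$ with $\nu\|\phi\|_{H^{s,0}}<1$. Give $Y^s$ the equivalent norm $\|u\|_\nu=\|u\|_{Y^\beta}+\nu\|u\|_{Y^s}$. For $0<T\le1$ write $u_T=\one_{[0,T]}u$. Applying Sections \ref{sec:lin} and \ref{sec:bil} at the two levels $\beta$ and $s$, we obtain
\begin{gather*}
\|S\phi\|_\nu\le C(r+1),\qquad\|Ru_T\|_\nu\le CT^\mu\|u\|_\nu,\\
\|R\,\partial_x(u_Tv_T)\|_\nu\le CT^\mu\|u\|_\nu\|v\|_\nu,
\end{gather*}
with $C$ independent of $\nu$. Put $\rho=2C(r+1)$ and choose $T=T(r)$ so that $CT^\mu(1+\rho)\le\frac12$. Then $\Phi(u)=S\phi+R\,\cN(u_T)$ maps the real ball $\{\|u\|_\nu\le\rho\}$ into itself, with Lipschitz constant at most $\frac12$. By \eqref{duh}, its fixed point is a solution on $[0,T]$.

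The balls increase as $\nu$ decreases, so the fixed point does not depend on $\nu$. It is Lipschitz in $\phi$ on bounded subsets of the open set $\{\phi\in H^{s,0}:\|\phi\|_{H^{\beta,0}}<r\}$. Since $\Phi$ is polynomial in $(\phi,u)$ and its derivative in $u$ has norm at most $\frac12$ on the ball, the implicit function theorem shows that the fixed point is an analytic $Y^s$-valued function on this open set.

\subsection{Uniqueness}

Let $u,v\in X_T^{1/2,\beta}$ be solutions with the same data, for some $T>0$. As noted above, they lie in $Y^\beta_T$, so they are continuous in $H^{\beta,0}$. Let $I=[0,T']$ with $T'\le\min(1,T)$, and put $z=\one_I(u-v)$. By \eqref{duh},
\[
z=\one_IR\Big(z-\tfrac12\partial_x\big(z\,\one_I(u+v)\big)\Big).
\]
Lemma \ref{cut}, \eqref{force} and \eqref{bil1} give
\[
\|z\|_{X^{b,\beta}}\lesssim|I|^\mu\big(1+\|u\|_{X_T^{1/2,\beta}}+\|v\|_{X_T^{1/2,\beta}}\big)\|z\|_{X^{b,\beta}}.
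\]
So $z=0$ if $T'$ is small in terms of the two norms on the right. Repeating this with the same step gives $u=v$ on $[0,T]$.

\subsection{Global existence}\label{sec:global}

We first show that a solution $u\in Y^0_T$ satisfies
\begin{equation}\label{L2}
\|u(t)\|\le\|\phi\|,\qquad0\le t\le T.
\end{equation}
Put $z=\one_{[0,t]}u\in X^{b,0}\cap L^\infty_tL^2$. By \eqref{ode}, for almost every $\zeta$,
\[
|\hat u(t,\zeta)|^2\le|\hat\phi(\zeta)|^2-\operatorname{Re}\int_\R i\xi\,\widehat{z^2}\;\overline{\hat z}\,dt' .
\]
Apply Plancherel's theorem in time and integrate in $\zeta$. Since $z$ is real, the last integral becomes a constant multiple of
\[
\int_*\xi_3\,\tilde z(\tau_1,\zeta_1)\,\tilde z(\tau_2,\zeta_2)\,\tilde z(\tau_3,\zeta_3).
\]
This converges absolutely by \eqref{tri}, as $|\xi_3|\le Mm^{-\beta}$. By symmetry we may replace $\xi_3$ with $\frac13(\xi_1+\xi_2+\xi_3)=0$. This proves \eqref{L2}.

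Now let $\phi\in H^{s,0}$. The local solution lies in $Y^\beta\subset L^2(\R^3)$, so $u(t_0)\in L^2$ for some $t_0\in(0,T)$. Starting from $t_0$, we apply Section \ref{sec:exist} with $s=0$ repeatedly. By \eqref{L2} the time step can be kept constant. This gives a global solution, which is bounded in $H^{\beta,0}$ and belongs to $Y^\beta_T$ for every $T$.

Finally, fix $T>0$ and $\phi_0\in H^{s,0}$, with global solution $u_0$, and take $r>\sup_t\|u_0(t)\|_{H^{\beta,0}}$. Divide $[0,T]$ into intervals $I_j=[t_j,t_{j+1}]$ of length at most $T(r)$. By Section \ref{sec:exist}, uniqueness and induction on $j$, the maps
\[
\phi\mapsto u(t_j)\in H^{s,0},\qquad\phi\mapsto\one_{I_j}u\in X^{b,s}
\]
are well defined and analytic near $\phi_0$. Hence so is $\phi\mapsto\one_{[0,T]}u\in X^{b,s}$. By \eqref{duh} and \eqref{poly}, the map $\phi\mapsto u$ is analytic with values in $Y^s_T\subset C([0,T];H^{s,0})$. The proof of Theorem \ref{main} is complete. \qed

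\section{Proof of Theorem \ref{ill}}\label{sec:ill}

We use the second-iterate argument of \cite{K1,D}, with a single box of frequencies. Let $W(t)$ be the multiplier with symbol $e^{t(iP-\xi^2)}$. For $\phi\in L^2$, the second derivative at $\lambda=0$ of the solution with data $\lambda\phi$ is
\[
u_2(t)=-\int_0^tW(t-t')\,\partial_x\big(W(t')\phi\big)^2\,dt'.
\]
A map as in the statement would give $\|u_2(t)\|_{H^{s,0}}\lesssim\|\phi\|_{H^{s,0}}^2$ for $0\le t\le T$.

Take $N$ large and $\hat\phi=\one_{B\cup(-B)}$, where $B=[N,2N]\times[-N^2,N^2]$. Then $\|\phi\|_{H^{s,0}}^2\sim N^{2s+3}$. Let $\zeta\in[\frac52N,\frac72N]\times[-N^2,N^2]$, so that $|B\cap(\zeta-B)|\ge N^3/2$. At $\zeta$ and on $B$ we have $|P|+\xi^2\lesssim N^3$. If $t=cN^{-3}$ with $c>0$ small, the product of the exponentials in the integral defining $\hat u_2(t,\zeta)$ therefore has real part at least $\frac12$. Thus $|\hat u_2(t,\zeta)|\gtrsim N\cdot t\cdot N^3\sim N$, and
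\[
N^{s+5/2}\lesssim\|u_2(t)\|_{H^{s,0}}\lesssim N^{2s+3}.
\]
For $s<-\frac12$ this fails as $N\to\infty$. \qed

\end{document}
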